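\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical states and non-exact Toeplitz algebras]{Critical states and non-exact Toeplitz algebras\\ of subproduct systems}
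\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous ideal of polynomials in finitely many noncommuting variables determines a
subproduct system of finite-dimensional Hilbert spaces, and hence a Toeplitz
$C^*$-algebra. We show that this algebra need not be nuclear, or even exact, and that its
extension by the compact operators need not be semisplit. Both failures occur for an
explicit system of quadratic relations in six variables whose $n$th fibre has dimension
$6n$. The obstruction comes from equilibrium states: if the Toeplitz algebra is exact,
then every limit of Gibbs states at the critical inverse temperature generates an
injective von Neumann algebra. To each finite set of unitary matrices we attach a
quadratic system whose critical state recovers the group-measure-space algebra of their
action on the sphere. Its Toeplitz algebra is nuclear if and only if it is exact, if and
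only if the matrices generate a virtually abelian group. Linear growth is the slowest at
which nuclearity can fail, and two variables suffice if finitely many relations of higher
degree are allowed. Without the requirement of finitely many relations, a single
Cuntz--Pimsner algebra contains every separable $C^*$-algebra as a subquotient, up to
Morita equivalence.
\end{abstract}

\maketitle

\section*{Introduction}
The $C^*$-algebras generated by creation operators on Fock spaces tend to inherit the
approximation properties of their coefficients. The Toeplitz algebra of a
$C^*$-correspondence is nuclear, or exact, precisely when the coefficient algebra is
\cite[Theorems~7.1 and~7.2]{Ka}, and there are similar theorems for large classes of
product systems \cite{KLS,KP}. The subproduct systems of Shalit--Solel \cite{SS} and
Bhat--Mukherjee \cite{BM} allow the creation operators to satisfy polynomial relations.
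In the basic case the coefficients are scalars and the fibres are finite dimensional. A
subproduct system $X$ is then the same thing as a homogeneous ideal of polynomials in
finitely many noncommuting variables. Its Toeplitz algebra $\T_X$ and Viselter's
Cuntz--Pimsner algebra $\O_X$ \cite{Vi} fit into the \emph{Toeplitz extension}
\begin{equation}\label{extension}
0\longrightarrow \K\longrightarrow \T_X\longrightarrow \O_X\longrightarrow 0 .
\end{equation}

Nuclearity of these algebras has been established one family at a time: for the commutator
ideal by Arveson \cite{Ar}, for monomial ideals by Kakariadis and Shalit \cite{KS}, for
Temperley--Lieb systems by Habbestad and Neshveyev \cite{HN}, and recently for a Motzkin
system by Aiello and Brothier \cite{AB}. In each of these cases it follows that
\eqref{extension} is \emph{semisplit}, meaning that the quotient map has a completely
positive contractive section. This is the property that gives the extension a class in
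Kasparov theory, and semisplitting for subproduct systems is among the open questions in
\cite[Section~6(3)]{Vi}. As far as we know, it has not been decided whether $\T_X$ is
always nuclear, whether it is always exact, or whether \eqref{extension} is always
semisplit, when the coefficients are scalars and the fibres are finite dimensional.

Here we answer all three questions in the negative, with relations of degree two. The
generators in our examples are commuting variables spanning a space $V$, variables
$x_1,\dots,x_r$, and an end marker $z$. The letter $x_i$ moves through a word, applying a
unitary $g_i$ of $V$ to each letter it passes, and its index is forgotten when it reaches
the marker. The effect is that the Toeplitz algebra contains the second quantisations of
the $g_i$, although the dimensions of the fibres do not depend on the $g_i$ at all.

In Section~\ref{sec:dynamics} we set up the gauge dynamics and its critical states. In
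Section~\ref{sec:exact} we prove that exactness forces these states to generate injective
von Neumann algebras, and we compute the critical state for a group of unitaries acting on
symmetric Fock space. In Section~\ref{sec:systems} we introduce the quadratic systems and
determine their Toeplitz algebras. The main results are in Section~\ref{sec:main}:
Theorem~\ref{main} says exactly which of these algebras are nuclear or exact,
Theorem~\ref{nonsplit} gives extensions that are not semisplit, and
Corollary~\ref{explicit} records explicit examples. In Section~\ref{sec:growth} we show
that their linear growth is optimal, reduce the number of variables to two, and construct
a system, with no finiteness assumption on its relations, whose Cuntz--Pimsner algebra has
$M_2(C^*(\FF_2))$ as a quotient. Our methods do not apply to commuting variables.

\section{Gauge dynamics on the \texorpdfstring{$C^*$}{C*}-algebras of subproduct systems}
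\label{sec:dynamics}
Let $E$ be a finite-dimensional Hilbert space; inner products are linear in the first
variable. A \emph{subproduct system} is a sequence $X$ of subspaces
$X_n\subseteq E^{\otimes n}$ with $X_0=\CC\Omega$, $X_1=E$ and
\[
X_{n+1}\subseteq (E\otimes X_n)\cap(X_n\otimes E)\qquad(n\ge0).
\]
Equivalently, $\bigoplus_n X_n^\perp$ is an ideal of the tensor algebra of $E$ with no
elements of degree $0$ or $1$. We refer to generators of this ideal as \emph{relations}.
The system is \emph{quadratic} if the ideal is generated by $X_2^\perp$, that is, if
\begin{equation}\label{quadratic}
X_n=\bigcap_{j=0}^{n-2}E^{\otimes j}\otimes X_2\otimes E^{\otimes(n-j-2)}\qquad(n\geq2).
\end{equation}
We always assume that every $X_n$ is nonzero.

The Fock space of $X$ is $\F_X=\bigoplus_nX_n$. For $\xi\in E$, the creation operator
$S_\xi$ sends $\eta\in X_n$ to the projection of $\xi\otimes\eta$ onto $X_{n+1}$. Since
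$X_{n+1}\subseteq E\otimes X_n$, the adjoint $S_\xi^*$ simply contracts the first tensor
factor with $\xi$. The \emph{Toeplitz algebra} is $\T_X:=C^*(S_\xi:\xi\in E)$. If $Q$ is
the projection onto $\CC\Omega$ and $e$ runs through an orthonormal basis of $E$, then
$\sum_eS_eS_e^*=1-Q$ and $S_e^*S_eQ=Q$. Hence $\T_X$ contains $Q$ and $1$. As $\Omega$ is
cyclic, $\T_X$ also contains the compact operators $\K=\K(\F_X)$, and the
\emph{Cuntz--Pimsner algebra} is $\O_X:=\T_X/\K$.

Let $N$ be the number operator, which is multiplication by $n$ on $X_n$. An operator
$a\in\B(\F_X)$ is \emph{homogeneous of degree} $m\in\ZZ$ if it maps each $X_n$ into
$X_{n+m}$, where $X_j=0$ for $j<0$. We call a unital $C^*$-subalgebra $A$ of $\B(\F_X)$
\emph{graded} if it is generated by homogeneous operators. On such an algebra
$\alpha_t(a):=e^{itN}ae^{-itN}$ is a strongly continuous dynamics, and the homogeneous
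elements span a dense $^*$-subalgebra of analytic elements. A state $\varphi$ of $A$ is a
KMS$_\beta$ state if it is $\alpha$-invariant and
\begin{equation}\label{kms}
\varphi(ab)=e^{-\beta m}\varphi(ba)
\end{equation}
whenever $a,b\in A$ and $a$ has degree $m$; see \cite[Section~5.3]{BR}. In particular, a
KMS$_0$ state is an invariant trace.

The sequence $\dim X_n$ is submultiplicative, so
\[
\beta_c:=\lim_n\frac1n\log\dim X_n=\inf_{n\ge1}\frac1n\log\dim X_n
\]
exists. For $\beta>\beta_c$ the partition function $Z(\beta):=\tr(e^{-\beta N})$ is
finite. We write $\rho_\beta:=Z(\beta)^{-1}e^{-\beta N}$, and
$\psi_\beta:=\tr(\rho_\beta\,\cdot\,)$ for the corresponding Gibbs state of $\B(\F_X)$.

\begin{definition}
A \emph{critical state} of a graded $C^*$-algebra $A\subseteq\B(\F_X)$ is a weak$^*$
cluster point of the states $\psi_\beta|_A$ as $\beta$ decreases to $\beta_c$.
\end{definition}

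Critical states exist by compactness. The next proposition, with its use of the identity
$Z(\beta)\psi_\beta(Q)=1$, is the analogue for subproduct systems of facts proved for
quasi-lattice ordered monoids in \cite[Theorem~3.5 and Proposition~4.5]{BLRS}.

\begin{prop}\label{critical}
Every critical state of a graded $C^*$-algebra $A$ is a KMS$_{\beta_c}$ state and vanishes
on $A\cap\K$.
\end{prop}
\begin{proof}
If $a$ has degree $m$, then $\rho_\beta a=e^{-\beta m}a\rho_\beta$. So the invariant state
$\psi_\beta$ satisfies \eqref{kms}, and both properties pass to the limit. Since
$\dim X_n\ge e^{n\beta_c}$, we have $Z(\beta)\to\infty$ as $\beta\downarrow\beta_c$. Hence
$\|\rho_\beta\|=\psi_\beta(Q)=Z(\beta)^{-1}\to0$. Thus $\psi_\beta\to0$ on operators of
finite rank, and therefore on $\K$.
\end{proof}

\section{Critical states and exactness}\label{sec:exact}
We use the following facts, all of which can be found in \cite{BO}. Nuclear
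$C^*$-algebras are exact; nuclearity passes to quotients and extensions, and exactness
passes to subalgebras. By a theorem of Kirchberg \cite[Theorem~9.3.1]{BO}, an exact
$C^*$-algebra $A$ has \emph{property C}: for every $C^*$-algebra $B$, the canonical
separately normal map from the algebraic tensor product $A^{**}\odot B^{**}$ to
$(A\otimes_{\min}B)^{**}$ is contractive for the minimal norm. By a theorem of Effros and
Lance, a von Neumann algebra $M\subseteq\B(H)$ for which the product map
$M\odot M'\to\B(H)$ is contractive for the minimal norm is semidiscrete, and hence
injective \cite[Theorem~3.8.5]{BO}.

For $\beta_c=0$ the following theorem is a case of Brown's result that amenable traces on
locally reflexive $C^*$-algebras generate hyperfinite von Neumann algebras
\cite[Chapter~4]{Br}. We give a proof that works at every temperature.

\begin{thm}\label{obstruction}
Let $A\subseteq\B(\F_X)$ be a graded $C^*$-algebra and let $\varphi$ be a critical state
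of $A$. If $A$ is exact, then $\pi_\varphi(A)''$ is injective.
\end{thm}
\begin{proof}
Let $(H,\pi,\xi)$ be the GNS triple of $\varphi$ and put $M=\pi(A)''$. Since $\varphi$ is
a KMS$_{\beta_c}$ state, $\xi$ is separating for $M$, and the modular operator satisfies
$\Delta^{1/2}\pi(b)\xi=e^{-\beta_cm/2}\pi(b)\xi$ when $b$ has degree $m$
\cite[Corollary~5.3.9 and Theorem~5.3.10]{BR}; if $\beta_c=0$, then $\Delta=1$. Let $J$ be
the modular conjugation, and define a representation $\kappa$ of $A\odot A^\op$ on $H$ by
\[
\kappa(a\otimes b^\op)=\pi(a)J\pi(b)^*J .
\]
We have $J\pi(b)^*J\xi=\Delta^{1/2}\pi(b)\xi$, so for $b$ of degree $m$,
\begin{equation}\label{twosided}
\inn{\kappa(a\otimes b^\op)\xi}{\xi}=e^{-\beta_cm/2}\varphi(ab).
\end{equation}

The formula $T\mapsto aTb$ defines a representation of $A\otimes_{\min}A^\op$ on the
Hilbert--Schmidt operators on $\F_X$. Let $\omega_\beta$ be the vector state of
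$\rho_\beta^{1/2}$. For $b$ of degree $m$ we have
$\rho_\beta^{1/2}b=e^{-\beta m/2}b\rho_\beta^{1/2}$, and so
\[
\omega_\beta(a\otimes b^\op)=\tr(\rho_\beta^{1/2}a\rho_\beta^{1/2}b)
=e^{-\beta m/2}\psi_\beta(ab).
\]
Take a cluster point $\omega$ of the $\omega_\beta$ along a net on which
$\psi_\beta\to\varphi$. By \eqref{twosided} and continuity in $b$, the state $\omega$
agrees with $\inn{\kappa(\cdot)\xi}{\xi}$ on $A\odot A^\op$. As $\xi$ is cyclic, $\kappa$
extends to the GNS representation of $\omega$, which is a representation of
$A\otimes_{\min}A^\op$.

Now suppose that $A$ is exact. Composing the map in property C with the normal extension
of $\kappa$ gives a separately normal representation of $A^{**}\odot(A^\op)^{**}$ that is
contractive for the minimal norm. It identifies a direct summand of $A^{**}$ with $M$, and
a direct summand of $(A^\op)^{**}$ with $JMJ=M'$. So the product map on $M\odot M'$ is
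contractive for the minimal norm, and $M$ is injective.
\end{proof}

We first apply this on symmetric Fock space. Let $V=\CC^d$ with $d\ge2$, let
$H_n\subseteq V^{\otimes n}$ be the space of symmetric tensors, and put
$\H=\bigoplus_nH_n$. The $H_n$ form a subproduct system with $\beta_c=0$. We denote its
creation operators by $R_v$, its Toeplitz algebra by $\T$, and its Gibbs states by
$\chi_\beta$. Let $\Sph$ be the unit sphere of $V$, with normalised surface measure $\mu$.
By \cite[Theorem~5.7]{Ar}, there is an isomorphism $\T/\K\cong C(\Sph)$ that takes the
class of $R_v$ to the function $\zeta\mapsto\inn{v}{\zeta}$.

Each $g\in U(d)$ gives a unitary $u_g:=\bigoplus_ng^{\otimes n}|_{H_n}$ of degree zero,
and $u_gR_vu_g^*=R_{gv}$. For a countable subgroup $\Gamma$ of $U(d)$ we define graded
$C^*$-algebras
\[
A_\Gamma:=C^*(u_g:g\in\Gamma)\qquad\text{and}\qquad\T_\Gamma:=C^*(\T,A_\Gamma).
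\]
In $\T_\Gamma/\K$ we have $u_gfu_g^*=f\circ g^{-1}$ for $f\in C(\Sph)$. Thus
$\T_\Gamma/\K$ is a quotient of the full crossed product $C(\Sph)\rtimes\Gamma$.

\begin{prop}\label{sphere}
The algebra $\T_\Gamma$ has a unique critical state $\chi$. It factors through
$\T_\Gamma/\K$, where it is given by
\begin{equation}\label{chi}
\chi(fu_g)=\begin{cases}\int f\,d\mu&\text{if }g=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\pi_\chi(\T_\Gamma)''\cong L^\infty(\Sph,\mu)\rtimes\Gamma$.
\end{prop}
\begin{proof}
Let $\chi$ be any critical state. By Proposition~\ref{critical} it induces a trace on
$\T_\Gamma/\K$. The Gibbs states are invariant under $U(d)$, so the restriction of $\chi$
to $C(\Sph)$ is integration against $\mu$.

Fix $g\ne1$. The Cauchy--Schwarz inequality gives $|\chi(fu_g)|\le\|f\|_{L^2(\mu)}$, so
$\chi(fu_g)=\int fk\,d\mu$ for some $k\in L^2(\mu)$. For $f,h\in C(\Sph)$ the trace
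property gives
\[
\chi(hfu_g)=\chi(fu_gh)=\chi\big(f\,(h\circ g^{-1})\,u_g\big).
\]
Hence $k\,(h-h\circ g^{-1})=0$ almost everywhere. Letting $h$ run through the coordinate
functions, we see that $k$ vanishes almost everywhere outside the fixed-point set of $g$.
That set lies in a proper subspace of $V$ and is null, so $k=0$. This proves \eqref{chi},
which determines $\chi$. The pullback of $\chi$ to $C(\Sph)\rtimes\Gamma$ is the canonical
trace associated to $\mu$, and the last assertion follows.
\end{proof}

\begin{cor}\label{groupalgebra}
If $\Gamma$ is amenable, then $\T_\Gamma$ is nuclear. If $\Gamma$ is not amenable, then
$A_\Gamma$ is not exact.
\end{cor}
\begin{proof}
If $\Gamma$ is amenable, then $C(\Sph)\rtimes\Gamma$ is nuclear, and hence so are
$\T_\Gamma/\K$ and $\T_\Gamma$. In general, $\chi|_{A_\Gamma}$ is a critical state of
$A_\Gamma$, and by \eqref{chi} it generates the group von Neumann algebra $L(\Gamma)$.
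This is injective only when $\Gamma$ is amenable \cite[Theorem~2.6.8]{BO}, so the second
assertion follows from Theorem~\ref{obstruction}.
\end{proof}

\begin{remark}\label{padding}
Suppose that $V=V_0\oplus\CC e$ with $\|e\|=1$, and let $\H^0=\bigoplus_lH^0_l$ be the
symmetric Fock space of $V_0$, with creation operators $R^0_v$. Sending
$\delta_m\otimes\eta$, for $\eta\in H^0_l$, to $\binom{m+l}{m}^{1/2}R_e^m\eta$ identifies
$\ell^2(\NN)\otimes\H^0$ with $\H$. Under this identification,
\begin{equation}\label{weights}
\begin{split}
R_e(\delta_m\otimes\eta)&=\Big(\frac{m+1}{m+l+1}\Big)^{1/2}\delta_{m+1}\otimes\eta,\\
R_v(\delta_m\otimes\eta)&=\Big(\frac{l+1}{m+l+1}\Big)^{1/2}\delta_m\otimes R^0_v\eta
\qquad(v\in V_0).
\end{split}
\end{equation}
If $\Gamma$ fixes $e$, then each $u_g$ acts trivially on the factor $\ell^2(\NN)$, and so
$A_\Gamma\cap\K=0$.
\end{remark}

\section{Quadratic systems twisted by unitary matrices}\label{sec:systems}
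Fix $r\ge2$, a number $q\in(0,1)$, and matrices $g_1,\dots,g_r\in U(d)$ with $g_1=1$. Let
$\Gamma$ be the group that they generate, and write $u_i$ for $u_{g_i}$. Put
\[
E=V\oplus\CC x_1\oplus\dots\oplus\CC x_r\oplus\CC z,
\]
where $x_1,\dots,x_r,z$ are orthonormal and orthogonal to $V$. Throughout this section and
the next, $X$ is the quadratic subproduct system with relations
\begin{equation}\label{relations}
vw=wv,\qquad (g_iv)\,x_i=q\,x_iv,\qquad x_ix_j=0,\qquad x_iz=x_jz,\qquad z\xi=0,
\end{equation}
for $v,w\in V$, $1\le i,j\le r$ and $\xi\in E$. Taking orthogonal complements gives
\begin{equation}\label{X2}
\begin{split}
X_2={}&H_2\oplus\operatorname{span}\{x_i\otimes v+q\,g_iv\otimes x_i:v\in V,\ 1\le i\le r\}\\
&\oplus(V\otimes z)\oplus\CC\,(x_1+\dots+x_r)\otimes z .
\end{split}
\end{equation}
The factor $q$ keeps the letter $x_i$ near the left end of a word, as in the product vacua
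with boundary states of Bachmann and Nachtergaele \cite{BN}.

For $\xi\in H_n$ and $0\le j\le n$, let $\xi[i,j]\in E^{\otimes(n+1)}$ be the tensor
obtained from $(g_i^{\otimes j}\otimes1^{\otimes(n-j)})\xi$ by inserting $x_i$ after the
$j$th factor. Thus $\xi[i,0]=x_i\otimes\xi$ and $\xi[i,n]=u_i\xi\otimes x_i$. Put
$c_n=(1+q^2+\dots+q^{2n})^{1/2}$, and for $\xi\in H_n$ define
\begin{align*}
\Phi_0\xi&=\xi,&\Phi_i\xi&=c_n^{-1}\sum_{j=0}^nq^j\,\xi[i,j]\quad(1\le i\le r),\\
\Psi_0\xi&=\xi\otimes z,&\Psi_1\xi&=r^{-1/2}\sum_{i=1}^r\Phi_iu_i^*\xi\otimes z .
\end{align*}
These are isometries from $\H$ into $\bigoplus_nE^{\otimes n}$ with mutually orthogonal
ranges.

\begin{lem}\label{fock}
The Fock space $\F_X$ is the direct sum of the ranges of
$\Phi_0,\dots,\Phi_r$, $\Psi_0$ and $\Psi_1$. Consequently $\beta_c=0$, and with
$y=e^{-\beta}$,
\begin{equation}\label{partition}
Z(\beta)=\frac{1+(r+1)y+y^2}{(1-y)^d}.
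\end{equation}
\end{lem}
\begin{proof}
Decompose a tensor in $E^{\otimes n}$ into components according to its \emph{pattern},
which records which of the summands $V,\CC x_1,\dots,\CC x_r,\CC z$ occurs in each
position. By \eqref{quadratic} and \eqref{X2}, the tensor lies in $X_n$ if and only if the
following conditions hold.
\begin{enumerate}
\item A component vanishes if its pattern has $z$ before the last position, or has two
adjacent letters from $\{x_1,\dots,x_r\}$.
\item Every component is invariant under the exchange of two adjacent factors from $V$.
\item The component with pattern $\cdots Vx_i\cdots$ is obtained from the one with pattern
$\cdots x_iV\cdots$ by moving $x_i$ one place to the right, applying $g_i$ to the factor it
passes, and multiplying by $q$.
\item The components with patterns $\cdots x_iz$ that differ only in the index $i$ become
equal when this $x_i$ is deleted.
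\end{enumerate}
The operation in (3) is invertible. So (1) and (3) imply that all components with two or
more letters from $\{x_1,\dots,x_r\}$ vanish. By (2), the components with no such letter
give the ranges of $\Phi_0$ and $\Psi_0$.

By (3), the components with one letter $x_i$ and no $z$ are determined by the one of the
form $x_i\otimes\xi_i$, and by (2) the tensor $\xi_i$ is symmetric. Conversely, if $\xi_i$
is symmetric, then every $\xi_i[i,j]$ satisfies (2). So these components give the range of
$\Phi_i$. In the same way, the components with one letter from $\{x_1,\dots,x_r\}$ and a
final $z$ add up to a vector $\sum_i\Phi_i\xi_i\otimes z$ with each $\xi_i$ symmetric.
Condition (4) says that $u_i\xi_i$ is independent of $i$, which gives the range of
$\Psi_1$.

Finally, $\Phi_0$ preserves degrees, $\Phi_1,\dots,\Phi_r$ and $\Psi_0$ raise them by one,
and $\Psi_1$ raises them by two. Since $\sum_n(\dim H_n)y^n=(1-y)^{-d}$, we obtain
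\eqref{partition}.
\end{proof}

We use the lemma to identify $\F_X$ with $(\H\otimes\CC^{r+1})\oplus(\H\otimes\CC^2)$. We
write $e_{ij}$, $0\le i,j\le r$, and $f_{ij}$, $0\le i,j\le1$, for the matrix units of the
two summands.

\begin{prop}\label{structure}
We have $\T_X=\K+\big((\T\otimes M_{r+1})\oplus(\T_\Gamma\otimes M_2)\big)$, and hence
\[
\O_X\cong M_{r+1}(C(\Sph))\oplus M_2(\T_\Gamma/\K).
\]
\end{prop}
\begin{proof}
We compute the adjoints of the generators by contracting the first tensor factor. For
$v\in V$ and $\xi\in H_n$ with $n\ge1$,
\begin{equation}\label{adjointv}
\begin{aligned}
S_v^*\Phi_0\xi&=\Phi_0R_v^*\xi,&\qquad
S_v^*\Phi_i\xi&=\frac{qc_{n-1}}{c_n}\,\Phi_iR_{g_i^{-1}v}^*\xi,\\
S_v^*\Psi_0\xi&=\Psi_0R_v^*\xi,&\qquad
S_v^*\Psi_1\xi&=\frac{qc_{n-1}}{c_n}\,\Psi_1R_v^*\xi .
\end{aligned}
\end{equation}
The last equation uses $R^*_{g_i^{-1}v}u_i^*=u_i^*R_v^*$. For $n=0$ all four left-hand
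sides vanish. Next, $S_{x_i}^*$ vanishes on the ranges of $\Psi_0$ and of $\Phi_j$ for
$j\ne i$, and for $\xi\in H_n$,
\begin{equation}\label{adjointx}
S_{x_i}^*\Phi_i\xi=c_n^{-1}\Phi_0\xi,\qquad
S_{x_i}^*\Psi_1\xi=r^{-1/2}c_n^{-1}\Psi_0u_i^*\xi .
\end{equation}
The operator $S_z$ has rank one. Since each $H_n$ is finite dimensional and
$c_n^{-1}\to c:=(1-q^2)^{1/2}$, it follows that, modulo compact operators,
\begin{equation}\label{modcompacts}
\begin{split}
S_v&\equiv\Big(R_v\otimes e_{00}+q\sum_{i=1}^rR_{g_i^{-1}v}\otimes e_{ii}\Big)
\oplus\big(R_v\otimes(f_{00}+qf_{11})\big),\\
S_{x_i}&\equiv c\,(1\otimes e_{i0})\oplus c\,r^{-1/2}(u_i\otimes f_{10}).
\end{split}
\end{equation}
This shows that $\T_X$ is contained in the stated algebra.

For the reverse inclusion, recall that $\T_X$ contains $\K$, so it contains the right-hand
sides of \eqref{modcompacts}. In particular it contains
$(1\otimes e_{00})\oplus r^{-1}(1\otimes f_{00})$. As $r\ge2$, functional calculus puts
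each of the projections $1\otimes e_{00}$ and $1\otimes f_{00}$ in $\T_X$. Multiplying
\eqref{modcompacts} on the right by these projections, we see that $\T_X$ contains
\[
R_v\otimes e_{00},\qquad1\otimes e_{i0},\qquad R_v\otimes f_{00},\qquad u_i\otimes f_{10}.
\]
The first two families generate $\T\otimes M_{r+1}$. Since $u_1=1$, the last two generate
$\T_\Gamma\otimes M_2$.
\end{proof}

\begin{cor}\label{criticalX}
The algebra $\T_X$ has a unique critical state $\varphi$, and
\[
\pi_\varphi(\T_X)''\cong M_{r+1}\big(L^\infty(\Sph,\mu)\big)\oplus
M_2\big(L^\infty(\Sph,\mu)\rtimes\Gamma\big).
\]
\end{cor}
\begin{proof}
The operator $e^{-\beta N}$ is block diagonal. Its blocks are the corresponding operator
on $\H$, multiplied by $1,y,\dots,y$ in the first summand and by $y,y^2$ in the second. By
Proposition~\ref{sphere}, $\chi_\beta\to\chi$ on $\T_\Gamma$ as $\beta\downarrow0$, and
$y\to1$. So $\psi_\beta$ converges to $0$ on $\K$ and to
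$(r+3)^{-1}\big((\chi\otimes\tr)\oplus(\chi\otimes\tr)\big)$ on
$(\T\otimes M_{r+1})\oplus(\T_\Gamma\otimes M_2)$. The result follows from
Propositions \ref{sphere} and~\ref{structure}.
\end{proof}

\section{Nuclearity, exactness and semisplitting}\label{sec:main}
We can now decide which of the systems \eqref{relations} have nuclear Toeplitz algebras.

\begin{thm}\label{main}
Let $X$ be the quadratic subproduct system defined by \eqref{relations}, and let $\Gamma$
be the group generated by $g_1,\dots,g_r$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has an abelian subgroup of finite index;
\item $\O_X$ is nuclear;
\item $\T_X$ is nuclear;
\item $\T_X$ is exact;
\item the critical state of $\T_X$ generates an injective von Neumann algebra.
\end{enumerate}
If $\Gamma$ fixes a nonzero vector of $V$, then these conditions are also equivalent to
exactness of $\O_X$.
\end{thm}
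\begin{proof}
If (1) holds, then $\Gamma$ is amenable, so (2) follows from Corollary~\ref{groupalgebra}
and Proposition~\ref{structure}. The extension \eqref{extension} shows that (2) implies
(3), and (3) implies (4). That (4) implies (5) is Theorem~\ref{obstruction}.

Suppose that (5) holds. By Corollary~\ref{criticalX}, the finite von Neumann algebra
$L^\infty(\Sph,\mu)\rtimes\Gamma$ is injective. It has a conditional expectation onto
$L(\Gamma)$, so $L(\Gamma)$ is injective and $\Gamma$ is amenable. By the Tits alternative
\cite{Ti}, $\Gamma$ has a solvable subgroup of finite index. The identity component of the
closure of $\Gamma$ in $U(d)$ is then a compact connected solvable Lie group, and so is
abelian. It meets $\Gamma$ in a subgroup of finite index, which gives (1).

Finally, suppose that $\Gamma$ fixes a nonzero vector. By Remark~\ref{padding}, the
quotient map is injective on $A_\Gamma\otimes f_{00}$, so $A_\Gamma$ embeds in $\O_X$. If
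$\O_X$ is exact, then so is $A_\Gamma$. Corollary~\ref{groupalgebra} then shows that
$\Gamma$ is amenable, and (1) follows as above. The converse is clear from (2).
\end{proof}

To rule out a completely positive section we need a spectral gap. Bourgain and Gamburd
\cite{BG} proved that if finitely many elements of $SU(d)$ have algebraic entries and
generate a dense subgroup, then the operator that averages over these elements and their
inverses has spectrum bounded away from $1$ on the functions of mean zero in
$L^2(SU(d))$. The way we use the gap goes back to Wassermann \cite{Wa}; see also
\cite{JP}.

\begin{thm}\label{nonsplit}
Suppose that $g_1,\dots,g_r$ have algebraic entries and generate a dense subgroup of
$SU(d)$. Then the Toeplitz extension of the system defined by \eqref{relations} is not
semisplit.
\end{thm}
\begin{proof}
Let $\pi_n$ be the representation of $SU(d)$ on $H_n$, and put
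\[
h_{n,m}=\sum_{i=1}^r\Big(\pi_n(g_i)\otimes\overline{\pi_m(g_i)}
+\pi_n(g_i)^*\otimes\overline{\pi_m(g_i)}^{\,*}\Big).
\]
The $\pi_n$ are irreducible and pairwise inequivalent, so $\pi_n\otimes\overline{\pi_m}$
has a nonzero invariant vector exactly when $n=m$. The term $i=1$ equals $2$, so
$h_{n,m}\ge4-2r$. Together with the spectral gap, this gives $\delta>0$ such that
\begin{equation}\label{gap}
\|h_{n,n}\|=2r\qquad\text{and}\qquad\|h_{n,m}\|\le2r-\delta\quad(n\ne m).
\end{equation}

Let $a_i\in\O_X$ be the class of $u_i\otimes f_{00}$, and consider
\[
h=\sum_{i=1}^r\big(a_i\otimes\overline{a_i}+a_i^*\otimes\overline{a_i}^{\,*}\big)
\in\O_X\otimes_{\min}\overline{\O_X},
\]
where the bar denotes the conjugate $C^*$-algebra. The $a_i$ generate a copy of a
subalgebra of $C:=\prod_n\B(H_n)/\bigoplus_n\B(H_n)$, so we may compute $\|h\|$ in
$C\otimes_{\min}\overline C$. The quotient map from
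$(\prod_n\B(H_n))\otimes_{\min}\overline C$ onto $C\otimes_{\min}\overline C$ annihilates
any finite set of coordinates. So $\|h\|$ is at most the upper limit, as $n\to\infty$, of
the norms of the coordinates in $\B(H_n)\otimes\overline C$ of the obvious lift of $h$.
Since $\B(H_n)$ is a matrix algebra, the $n$th of these norms is $\limsup_m\|h_{n,m}\|$.
Thus \eqref{gap} gives
\begin{equation}\label{small}
\|h\|\le\limsup_n\,\limsup_m\|h_{n,m}\|\le2r-\delta .
\end{equation}

Suppose that $\sigma:\O_X\to\T_X$ is a completely positive contractive section. Let
$\theta_n(a)$ be the compression of $\Psi_0^*\sigma(a)\Psi_0$ to $H_n$. Since
$\sigma(a_i)-u_i\otimes f_{00}$ is compact, $\|\theta_n(a_i)-\pi_n(g_i)\|\to0$. Hence
$\|(\theta_n\otimes\overline{\theta_n})(h)-h_{n,n}\|\to0$. The maps
$\theta_n\otimes\overline{\theta_n}$ are contractive for the minimal norm, so \eqref{gap}
gives $\|h\|\ge2r$. This contradicts \eqref{small}.
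\end{proof}

\begin{cor}\label{explicit}
Take $q=1/2$, $r=3$, and
\[
g_1=1,\qquad g_2=\frac15\begin{pmatrix}3+4i&0\\0&3-4i\end{pmatrix},\qquad
g_3=\frac15\begin{pmatrix}3&4\\-4&3\end{pmatrix}.
\]
\begin{enumerate}
\item The relations \eqref{relations} define a quadratic subproduct system in six
variables, with $\dim X_n=6n$ for $n\ge1$, such that $\T_X$ is not exact, $\O_X$ is not
nuclear, and the Toeplitz extension is not semisplit.
\item With $g_i\oplus1\in U(3)$ in place of $g_i$, they define a quadratic subproduct
system in seven variables, with $\dim X_n=3n^2+3n+1$, such that $\O_X$ is not exact.
\end{enumerate}
\end{cor}
\begin{proof}
Both $g_2$ and $g_3$ have eigenvalues $(3\pm4i)/5$. These are not algebraic integers, so
they are not roots of unity. The closure of $\Gamma$ therefore contains the diagonal torus
and $SO(2)$, and these generate $SU(2)$. So $\Gamma$ is dense in $SU(2)$, and in particular
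has no abelian subgroup of finite index. Now apply Theorems \ref{main}
and~\ref{nonsplit}. The dimensions are the coefficients of \eqref{partition}.
\end{proof}

\begin{remark}
The condition $q<1$ is essential. Lemma~\ref{fock} and the formulas \eqref{adjointv} and
\eqref{adjointx} hold for every $q>0$. If $q\ge1$, then $c_n\to\infty$ and
$qc_{n-1}/c_n\to1$. So the $S_{x_i}$ are compact and $\O_X$ is commutative, whatever the
matrices $g_i$ are. Thus the matrices of Corollary~\ref{explicit} give a continuous family
of quadratic systems, all with the same partition function, in which $\T_X$ is nuclear for
$q\ge1$ and is not exact for $0<q<1$.
\end{remark}

\section{Growth rate, two variables and universality}\label{sec:growth}
In this section $X$ again denotes a general subproduct system. We first show that
nuclearity cannot fail at any order of growth below that of Corollary~\ref{explicit}(1).

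\begin{prop}
If $\dim X_n\le n$ for some $n\ge1$, then $\T_X$ is nuclear.
\end{prop}
\begin{proof}
Order the words in a basis of $E$ by length and then lexicographically. The words that are
not leading words of elements of the ideal $\bigoplus_mX_m^\perp$ form a set closed under
taking subwords, with $\dim X_m$ words of length $m$. Bergman's gap lemma
\cite[Lemma~2.4]{KL} says that if such a set has at most $n$ words of length $n$, then it
has a bounded number of words of each length. So the $\dim X_m$ are bounded. The
fixed-point algebra of the gauge action of the circle on $\T_X$ is contained in
$\prod_m\B(X_m)$. It is therefore subhomogeneous, and hence nuclear. A $C^*$-algebra with
nuclear fixed-point algebra under a compact group action is nuclear
\cite[Theorem~4.5.2]{BO}.
\end{proof}

In particular, systems in one variable have nuclear Toeplitz algebras. The next result
shows that all the failures in Corollary~\ref{explicit} occur for finitely many relations
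in two variables, with the same order of growth.

\begin{prop}
Let $X$ be a quadratic subproduct system. There is a subproduct system $Y$ with
$Y_1=\CC^2$, defined by finitely many relations, such that
\begin{enumerate}
\item $\dim Y_n\le C\max_{m\le n}\dim X_m$ for some constant $C$;
\item $\T_X$ embeds in $\T_Y$ and $\O_X$ embeds in $\O_Y$;
\item if the Toeplitz extension of $Y$ is semisplit, then so is that of $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $e_1,\dots,e_k$ be an orthonormal basis of $X_1$, and regard words in two letters
$\mathsf a,\mathsf b$ as an orthonormal basis of the full Fock space of $\CC^2$. Consider
the codewords
\[
w_j=\mathsf b\,\mathsf b\,\mathsf a^j\,\mathsf b\,\mathsf a^{k+1-j}\qquad(1\le j\le k),
\]
all of length $\ell=k+4$. Let $\iota$ be the isometry that sends
$e_{j_1}\otimes\dots\otimes e_{j_m}$ to $w_{j_1}\cdots w_{j_m}$, and let $L$ be the set of
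subwords of concatenations of codewords. In such a concatenation, $\mathsf{bb}$ occurs
exactly at the beginning of each codeword. It follows that a word belongs to $L$ as soon
as its subwords of length at most $2\ell$ do. It also follows that each word in $L$ of
length greater than $\ell$ is uniquely of the form $s\,w_{j_1}\cdots w_{j_m}\,p$, with $s$
a proper suffix and $p$ a proper prefix of a codeword, either of which may be empty.

Let $Y$ be defined by the words outside $L$ together with $\iota(X_2^\perp)$. The ideal
they generate is finitely generated. For $n\le\ell$ the space $Y_n$ is spanned by the
words of length $n$ in $L$. For $n>\ell$, uniqueness of the decomposition shows that $Y_n$
is the direct sum of the spaces $s\otimes\iota(X_m)\otimes p$ of total degree $n$. There
are finitely many pairs $(s,p)$, so (1) holds.

The subspaces $\iota(\F_X)\otimes p$ of $\F_Y$ are mutually orthogonal, and the complement
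of their sum is supported on words that do not begin with a codeword. Let $T_j\in\T_Y$ be
the product of the creation operators of the letters of $w_j$. Then $T_j^*$ deletes an
initial $w_j$ and annihilates all other words. So $T_j^*$ acts as $S_{e_j}^*$ on each
$\iota(\F_X)\otimes p$, and as zero on the complement. Hence $S_{e_j}\mapsto T_j$ extends
to the embedding $a\mapsto\big(\bigoplus_pa\big)\oplus0$ of $\T_X$ in $\T_Y$. The sum is
finite, so the image of $a$ is compact if and only if $a$ is, and (2) follows. For (3),
restrict a completely positive contractive section to $\O_X$ and compress it to
$\iota(\F_X)$. The resulting map into $\B(\F_X)$ sends the class of $a$ to a compact
perturbation of $a$, so it is a section of \eqref{extension}.
\end{proof}

The second relation in \eqref{relations} serves to produce the unitaries $u_i$ from
conditions of degree two. If we place no restriction on the relations, then we can
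prescribe these unitaries freely in each degree.

\begin{thm}\label{universal}
There is a subproduct system $Y$ with $\dim Y_n=3n^2+3n+1$ such that $M_2(C^*(\FF_2))$ is
a quotient of $\O_Y$. Consequently, every separable $C^*$-algebra is Morita equivalent to
an ideal in a quotient of $\O_Y$.
\end{thm}
\begin{proof}
Take $r=3$ and $V=V_0\oplus\CC e$ with $V_0=\CC^2$, and use the notation of
Remark~\ref{padding}. The full group $C^*$-algebra $C^*(\FF_2)$ has a faithful
representation that is a countable direct sum of finite-dimensional representations
\cite{Ch}. Place these summands in distinct spaces $H^0_l$ of sufficiently large
dimension, and fill the rest of $\H^0$ with trivial representations. This gives unitaries
$w_2,w_3$ of degree zero on $\H^0$ with $C^*(w_2,w_3)\cong C^*(\FF_2)$. Put $w_1=1$ and
$U_i=1\otimes w_i$; these are unitaries of degree zero on $\H=\ell^2(\NN)\otimes\H^0$.

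With $E$ as in Section~\ref{sec:systems}, and $H_j=0$ for $j<0$, define
\[
\begin{split}
Y_n={}&H_n\oplus\bigoplus_{i=1}^3(x_i\otimes H_{n-1})\oplus(H_{n-1}\otimes z)\\
&\oplus\Big\{\sum_{i=1}^3x_i\otimes U_i^*\xi\otimes z:\xi\in H_{n-2}\Big\}.
\end{split}
\]
For $n\geq 2$, contracting the first or last factor carries the last summand into the
third or second summand of $Y_{n-1}$, respectively. The other summands are also carried
into $Y_{n-1}$. So $Y$ is a subproduct system, and it has the stated dimensions. The four
terms are the ranges of the isometries of Section~\ref{sec:systems} with $q=0$ and with
$U_i$ in place of $u_i$, and \eqref{modcompacts} holds with the same substitutions. The
last paragraph of the proof of Proposition~\ref{structure} therefore shows that $M_2(D/\K)$
is a direct summand of $\O_Y$, where $D=C^*(\T,U_2,U_3)$.

Extend operators on $\H$ by zero to $\ell^2(\ZZ)\otimes\H^0$, and let $s$ be the bilateral
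shift on the first factor. The operators $a$ for which $s^{-m}as^m$ converges
$^*$-strongly as $m\to\infty$ form a $C^*$-algebra, and the limit $\theta(a)$ is a
$^*$-homomorphism that annihilates the compact operators. By \eqref{weights}, this
$C^*$-algebra contains $D$, and
\[
\theta(R_e)=s,\qquad\theta(R_v)=0\quad(v\in V_0),\qquad\theta(U_i)=1\otimes w_i .
\]
So $\theta$ maps $D/\K$ onto $C(\mathbb T)\otimes C^*(\FF_2)$. Evaluation at a point of
the circle gives the first assertion.

If $B$ is separable, then $B\otimes\K$ is singly generated \cite{OZ}. Its unitisation is
thus generated by two self-adjoint elements, and hence by two unitaries, so it is a
quotient of $C^*(\FF_2)$. Therefore $M_2(B\otimes\K)$ is an ideal in a quotient of $\O_Y$.
\end{proof}

\begin{remark}
Our examples depend on noncommuting variables, and the graded algebras that define them
have zero divisors. They leave open whether $\T_X$ is always nuclear when the graded
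algebra is a noetherian domain, and they have no bearing on Arveson's essential normality
conjecture for commuting variables. We also do not know whether the system in
Theorem~\ref{universal} can be replaced by one with finitely many relations.
\end{remark}

\end{document}
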